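\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\title{Transversality for the invariant symplectic action\\ by perturbation of the Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{PARA}{}[section]
\newtheorem{theorem}[PARA]{Theorem}
\newtheorem{lemma}[PARA]{Lemma}
\newtheorem{proposition}[PARA]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[PARA]{Definition}
\newtheorem{remark}[PARA]{Remark}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
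\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\grad}{\vec\nabla}

\begin{document}

\maketitle

\begin{abstract}
We prove transversality for the parametrized Floer equation of the Borel construction, for \emph{every} invariant almost complex structure and metric and for a generic invariant Hamiltonian. For the circle acting on an odd-dimensional sphere, this removes all the restrictions on the data in the theorem of Bourgeois and Oancea. The result holds for any compact Lie group acting freely on the parameter space. For circle actions with isotropy we obtain transversality within each isotropy type, and we show that full transversality fails. The main tool is a high frequency perturbation, which shows that the obstructions to the usual argument have infinite codimension.
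\end{abstract}

\tableofcontents


\section{Introduction}

\noindent{\sc Motivation.}
Viterbo~\cite{V} defined $S^1$-equivariant Floer homology through an invariant action functional on the product of the free loop space with a sphere $S^{2N+1}$. The gradient equation couples a Floer equation to an integro-differential equation on the sphere. Its analysis is due to Bourgeois and Oancea~\cite{BO}. They proved that the linearized operator is Fredholm for a generic invariant Hamiltonian, but obtained surjectivity only for generic data in a special class~\cite[Theorems~A and~7.4]{BO}. In that class the Hamiltonian either has embedded and pairwise distinct critical loops, or is close to a sum $K(x)+f(\lambda)$, in which case smallness and asphericity assumptions are made. The almost complex structure must be \emph{adapted}, and in particular satisfy
\begin{equation}\label{eq:bracket}
[JX_H,X_H]\notin \mathrm{Span}(JX_H,X_H)
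\end{equation}
along the nonconstant critical loops. This is impossible on a surface. Moreover, the Hamiltonian, the almost complex structure and the metric on the sphere are all perturbed.

We show that no special class is needed, that it is enough to perturb the Hamiltonian, and that the circle can be replaced by any compact Lie group.

\medskip

\noindent{\sc The equation.}
Let $(W,\om)$ be a connected symplectic manifold without boundary, of dimension $2n>0$. Let $\Lambda$ be a closed manifold, possibly a point. Put $S^1=\R/\Z$, $Z=\R\times S^1$ and $P=S^1\times W\times\Lambda$. The data are a smooth function $H=H(\theta,x,\lambda)$ on $P$, a family $J=(J^\theta_\lambda)$ of compatible almost complex structures on $W$, and a metric $g$ on $\Lambda$. With the convention $\om(X_H,\cdot)=d_xH$, the differential of the parametrized action is the closed $1$-form
$$
\alpha_H(\zeta,\ell)=\int_{S^1}\big(\om(\dot\gamma-X_H,\zeta)-\p_\lambda H\cdot\ell\big)\,d\theta
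$$
on $\cL=C^\infty(S^1,W)\times\Lambda$. Its zeros $p=(\gamma,\lambda)$ are the {\bf critical points}. They form a set $\cP(H)$, and the Hessian at $p$ is represented by a self-adjoint operator $A_p$. A {\bf trajectory} is a smooth solution $w=(u,\lambda):\R\to\cL$ of the system
\begin{align}
\p_su+J^\theta_{\lambda(s)}\big(\p_\theta u-X_H(\theta,u,\lambda(s))\big)&=0,\label{eq:F1}\\
\dot\lambda(s)-\int_{S^1}\grad_\lambda H(\theta,u(s,\theta),\lambda(s))\,d\theta&=0,\label{eq:F2}
\end{align}
which converges in $C^\infty$ to critical points as $s\to\pm\infty$. The {\bf graph} of $(\gamma,\lambda)$ is the set of points $(\theta,\gamma(\theta),\lambda)\in P$. The graph of $w$ is the union of the graphs of the $w(s)$.

\medskip

\noindent{\sc Invariance.}
Let a compact Lie group $G$, with Lie algebra $\fg$, act on $S^1$ by isometries and smoothly on $W$ and $\Lambda$. We require $\tau^*\om=\om$ if $\tau\in G$ preserves the orientation of $S^1$, and $\tau^*\om=-\om$ otherwise. The pair $(J,g)$ is {\bf invariant} if $g$ and the family of metrics $\om(\cdot,J^\theta_\lambda\cdot)$ are invariant. For invariant $(H,J,g)$, the action $\tau\cdot(\gamma,\lambda)=(\tau\circ\gamma\circ\tau^{-1},\tau\lambda)$ on $\cL$ takes trajectories to trajectories. We write $G_p$, $G_w$, $G_\lambda$ for stabilizers. The Hamiltonian $H$ is {\bf nondegenerate} if $\ker A_p=\fg\cdot p$ for all $p\in\cP(H)$. The linearization $D_w$ of (\ref{eq:F1}--\ref{eq:F2}) is then Fredholm between weighted Sobolev spaces in which the limits may move along their orbits. We call $w$ {\bf regular} if $D_w$ is surjective.

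\medskip

\noindent{\sc Non-compact setup.}
We fix an invariant, relatively compact open set $W_0\subset W$ and an invariant function on $P$. Let $\cH$ be the affine Fr\'echet space of invariant Hamiltonians which agree with that function outside $P_0=S^1\times W_0\times\Lambda$. We assume that, for $H\in\cH$ and $\lambda\in\Lambda$, all $1$-periodic orbits of $H(\cdot,\cdot,\lambda)$ lie in $W_0$. This covers closed manifolds, with $W_0=W$. It also covers the admissible Hamiltonians of~\cite{BO} on a symplectic completion, with $W_0=\{t<t_0\}$. A property is {\bf generic} if it holds on a countable intersection of dense open sets.

\medskip

\noindent{\bf Theorem~A.} {\it Assume that $G$ acts freely on $\Lambda$, and let $(J,g)$ be any invariant pair. Then a generic $H\in\cH$ is nondegenerate and all its trajectories are regular.}

\medskip

The setting of~\cite[Theorem~A]{BO} is $G=S^1$, $\Lambda=S^{2N+1}$, with the trivial action on $W$. One may now fix the round metric and a single almost complex structure, integrable or not. There is no assumption on $\pi_2(W)$ or on the homotopy classes of the loops. Regularity is also generic among all invariant triples (Lemma~\ref{lem:Gdelta}). For trivial $G$, Theorem~A strengthens~\cite[Theorem~B]{BO}, where the whole triple is perturbed. One cannot fix $H$ instead, by~\cite[Remark~4.2]{BO}.

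\medskip

\noindent{\sc The parameter space.}
For groups of rotations we can drop the freeness assumption and prescribe the support of the perturbation. Call $w$ {\bf equivariantly regular} if $D_w$ is surjective between the spaces of $G_w$-invariant sections. If $G_w$ is trivial, this is regularity.

\medskip

\noindent{\bf Theorem~B.} {\it Let $G$ be a closed subgroup of $S^1$, acting on $S^1$ by rotations, symplectically on $W$, and arbitrarily on $\Lambda$. If $G=S^1$ has a fixed point in $\Lambda$, assume $\dim W\ge4$. Let $(J,g)$ be any invariant pair.
\begin{enumerate}
\item[(a)] A generic $H\in\cH$ is nondegenerate and all its trajectories are equivariantly regular.
\item[(b)] Let $H\in\cH$ be nondegenerate, and let $O\subset P_0$ be an invariant open set disjoint from the graphs of the critical points. For a generic small invariant function $h$ vanishing to infinite order outside $O$, we have $\cP(H+h)=\cP(H)$, and every trajectory of $H+h$ whose graph meets $O$ is equivariantly regular. If $O$ is the complement in $P_0$ of the graphs of the critical points, the conclusion holds for all trajectories.
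\end{enumerate}}

Thus, in the setting of~\cite{BO}, every nondegenerate Hamiltonian can be made regular without changing its jets along the critical loops. Taking $\Lambda$ to be a point, we also find that for any fixed time-independent $J$ in dimension at least four, all simple Floer cylinders of a generic autonomous Hamiltonian are regular. We do not treat the case of a surface $W$ and a circle action with fixed points on $\Lambda$. Neither do we discuss compactness or gluing.

The next statement shows that the freeness in Theorem~A and the word ``equivariantly'' in Theorem~B cannot be removed.

\medskip

\noindent{\bf Theorem~C.} {\it Let $G=S^1$ act on $S^1$ by rotations and trivially on $W$, with $\dim W\ge4$. The invariant triples $(H,J,g)$ for which $H$ is nondegenerate and all trajectories are regular are dense among invariant triples if and only if the action on $\Lambda$ is free.}

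\medskip

\noindent{\sc Earlier work.}
When $G$ is trivial and $\Lambda$ is a point, Theorem~A is a result of Floer, Hofer and Salamon~\cite[Theorem~5.1]{FHS}. They also treated simple cylinders of autonomous Hamiltonians~\cite[\S7]{FHS}, by perturbing $J$ under a condition of the type~\eqref{eq:bracket}. That argument is the model for the one in~\cite{BO}. Related coupled equations, without symmetry, are studied by Abbondandolo and Merry~\cite{AM}. Other constructions of equivariant Floer homology avoid the present problem by changing the equation. Following Hutchings~\cite{Hu}, one lets the parameter follow an auxiliary gradient flow~\cite{SS,BO2}, or one uses simplicial methods~\cite{HLS}. The theorems above concern the gradient equation itself.

\medskip

\noindent{\sc The method.}
A trajectory defines a map $\Phi:Z\to P/G$. The usual argument with the universal moduli space can fail in three ways: $\Phi$ may not be an immersion, it may cover a piece of surface several times, or an element of the cokernel may be tangent to it. We do not rule these out for a given Hamiltonian. We show instead that each imposes infinitely many independent conditions on $H$, by computing the response of a trajectory to a rapidly oscillating perturbation. The response of a sheet of $\Phi$ determines its parametrization up to a translation and a reflection of $\theta$. The cokernel and the tangent planes of $\Phi$ respond with opposite signs.

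The expansions are those of geometric optics~\cite{L}. The idea of proving that the failure of a genericity argument has infinite codimension appears in Wendl's work on multiple covers~\cite{We}. Degenerate trajectories are excluded by a preliminary choice of Hamiltonian, in other settings and by other means, in~\cite{WW,X}. We use the Fredholm and unique continuation theorems of~\cite{BO}, but none of its transversality results.

\medskip

\noindent{\sc Structure of the paper.}
In~\S\ref{sec:Fredholm} we set up the Fredholm theory and prove that nondegeneracy is generic. The oscillating perturbations are the subject of~\S\ref{sec:codim}. In~\S\ref{sec:inj} we deduce that $\Phi$ has a dense set of injective points modulo the stabilizer. Theorems~A and~B are proved in~\S\ref{sec:transv}, and Theorem~C in~\S\ref{sec:failure}.


\section{Fredholm theory in the invariant case}\label{sec:Fredholm}

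Until the end of~\S\ref{sec:transv} we fix an invariant pair $(J,g)$. We speak of {\bf case~(I)} under the hypotheses of Theorem~A, and of {\bf case~(II)} under those of Theorem~B. In both cases $G$ acts freely on $S^1\times\Lambda$, so that $Q=P/G$ is a manifold. Let $\pi:P\to Q$ be the projection and $Q_0=\pi(P_0)$. We identify invariant functions on $P$ with functions on $Q$. We view $TW\oplus T\Lambda$ as a subbundle of $TP$, with the metric $\om(\cdot,J\cdot)\oplus g$, and write $\grad=(\grad_x,\grad_\lambda)$ for the gradient in these directions.

An element $a\in\fg$ generates a vector field $(\rho(a)\p_\theta,a_W,a_\Lambda)$ on $P$. It acts on $\cL$ by
$$
a\cdot\gamma=a_W(\gamma)-\rho(a)\dot\gamma,\qquad a\cdot(\gamma,\lambda)=(a\cdot\gamma,a_\Lambda(\lambda)).
$$
Let $\fg_0$ be the Lie algebra of the subgroup acting trivially on $S^1\times W$. An arc $\gamma:I\to W$, with $I\subset S^1$ a nontrivial interval, is {\bf asymmetric} if $a\cdot\gamma\not\equiv0$ for all $a\in\fg\setminus\fg_0$. Recall that $a_W$ is a Killing field for an invariant metric. Hence, unless it is identically zero, its derivative is nonzero at each of its zeros.

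For a path $w$ in $\cL$ we define
$$
\Phi=\Phi_w:Z\to Q,\qquad \Phi(s,\theta)=\pi(\theta,u(s,\theta),\lambda(s)),
$$
and similarly $\Phi_p:S^1\to Q$ for $p\in\cL$. For $v\in TW\oplus T\Lambda$ at a point of the graph, and $r\in\R$, the definitions give
\begin{equation}\label{eq:dpi}
d\pi(v)=r\,\p_\theta\Phi\iff v=a\cdot w\ \text{ at this point, for some $a$ with }\rho(a)=-r.
\end{equation}
Hence $d\pi$ is injective on $TW$, and in case~(II) it is injective on $TW\oplus T\Lambda$. If $G_{\lambda(s)}$ is finite, then $\p_\theta\Phi\notin d\pi(TW)$, and in particular $\p_\theta\Phi\ne0$.

The invariance of $H$ gives $\alpha_H(a\cdot(\gamma,\lambda))=\int\om(\dot\gamma,a_W)\,d\theta$. This is locally constant on $\cL$, because $\om(a_W,\cdot)$ is closed. Thus $\alpha_H$ vanishes along the orbits in every component of $\cL$ that contains a critical point.

For a section $v=(v^W,v^\Lambda)$ of $u^*TW\oplus\lambda^*T\Lambda$ over $Z$, put $[v]=(v^W,\int_{S^1}v^\Lambda d\theta)$. The equations then read
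$$
\cF_H(w):=(\p_su+J\p_\theta u,\dot\lambda)-[\grad H]=0.
$$
Fix a torsion-free product connection $\nabla$ on $W\times\Lambda$. The operator $D_w$ and its formal $L^2$-adjoint $D_w^*$ have the form
\begin{equation}\label{eq:form}
(\zeta,\ell)\mapsto\Big(\eps\nabla_s\zeta+J\nabla_\theta\zeta+S_1\zeta+S_2\ell,\ \ \eps\nabla_s\ell+\int_{S^1}S_3\zeta\,d\theta+S_4\ell\Big),
\end{equation}
with $\eps=1$ and $\eps=-1$ respectively. More precisely, for $\xi=(\eta,k)$ we have
$$
\langle\cF_H(w),\xi\rangle=\int_Z\langle\p_su,\eta\rangle+\om(\p_\theta u,\eta)+\langle\dot\lambda,k\rangle-dH(\xi).
$$
Varying $w$ and integrating by parts, we obtain
\begin{equation}\label{eq:adjoint}
D_w^*\xi=(-\nabla_s\eta+J\nabla_\theta\eta,\,-\nabla_sk)+[E\xi-\nabla^2H\,\xi].
\end{equation}
Here $\nabla^2H\,\xi$ is the vector dual to $\nabla^2H(\xi,\cdot)$. The endomorphism $E$ is a smooth function of $(\theta,w,\p_sw,\p_\theta u)$ and does not involve $H$. We use~\eqref{eq:adjoint} as a definition when $w$ is not a solution. For a trajectory $w$, the sections $\dot w$ and $a\cdot w$ lie in $\ker D_w$.

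We need the following unique continuation results.
\begin{enumerate}
\item[(U1)] Two solutions of (\ref{eq:F1}--\ref{eq:F2}) which agree on a nonempty open subset of $Z$, or on a circle $\{s\}\times S^1$, are equal. The same holds for the equations $D_wv=0$ and $D_w^*v=0$. See~\cite[Propositions~3.3, 3.5 and Remarks~3.4, 3.6]{BO}.
\item[(U2)] For a given path $\lambda$, two solutions of~\eqref{eq:F1} on a connected strip $I\times S^1$ which agree on a nonempty open set are equal. The same holds for the equation $\nabla_s\zeta+J\nabla_\theta\zeta+S_1\zeta=0$. See~\cite[Theorem~2.2, Proposition~3.1]{FHS}.
\end{enumerate}

\begin{lemma}\label{lem:basic}
(i) Let $w$ be a nonconstant trajectory. Then $\dot w(s)$ is nonzero and orthogonal to $\fg\cdot w(s)$ for all $s$. If $w(s')=\tau\cdot w(s)$, then $s'=s$ and $\tau\in G_w$.

(ii) Let $p\in\cP(H)$ and $C_p=\Phi_p(S^1)$. If $G_p$ is finite, $\Phi_p$ induces an embedding of $S^1/G_p$. Otherwise $C_p$ is a point. Distinct critical orbits give disjoint sets $C_p$. If $v\in\ker A_p\setminus\fg\cdot p$, then $d\pi(v)$ is nowhere tangent to $C_p$.
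\end{lemma}

\begin{proof}
(i) Nonvanishing follows from (U1), and orthogonality from the vanishing of $\alpha_H$ along orbits. If $w(s')=\tau\cdot w(s)$, then $w(\cdot+s'-s)=\tau\cdot w$ by (U1). If $s'\neq s$, the function $\|\dot w\|$ is periodic. This is impossible, since it is positive and tends to $0$.

(ii) If $\Phi_p(\theta)=\Phi_{p'}(\theta')$, the graphs of $\tau\cdot p$ and $p'$ meet for some $\tau$. Then $\tau\cdot p=p'$, by uniqueness for ordinary differential equations. Likewise, an element of $\ker A_p$ which vanishes at one point of $S^1$ has zero $\Lambda$-component, solves a linear ordinary differential equation, and so vanishes identically. If $\Phi_p'(\theta)=0$, we apply this to the element $a\cdot p$, $\rho(a)\ne0$, given by~\eqref{eq:dpi}, and find that $G_p$ is infinite. An infinite stabilizer occurs only when $G_p=G=S^1$, and then $\Phi_p$ is constant. Finally, if $d\pi(v)$ is tangent to $C_p$ at some $\theta$, then $v-a\cdot p$ vanishes at $\theta$ for some $a$, so that $v=a\cdot p$.
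\end{proof}

We put $C(H)=\bigcup_{p\in\cP(H)}C_p\subset Q_0$. The next proof follows the usual pattern for invariant Morse functions~\cite{Wa}; compare~\cite[Proposition~5.1]{BO}.

\begin{proposition}\label{prop:nondeg}
(i) The nondegenerate Hamiltonians form a dense open subset of $\cH$. If $H$ is nondegenerate, it has finitely many critical orbits, and $\cP(H+h)=\cP(H)$ for every small $h$ which vanishes to infinite order on $C(H)$.

(ii) In case~(I), the nondegenerate Hamiltonians for which every arc of every critical loop is asymmetric are dense in $\cH$.
\end{proposition}

\begin{proof}
{\it Step~1. Openness.} By the Arzel\`a--Ascoli theorem, critical points of a convergent sequence in $\cH$ have a subsequence converging in $C^\infty$. For $p\in\cP(H)$, use the exponential map of an invariant metric to define the slice
$$
\cS=\{\exp_pv\,:\,v\perp\fg\cdot p,\ \|v\|_{H^1}\text{ small}\}.
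$$
Let $H'$ be close to $H$. A critical point of $H'$ close to $p$ can be moved into $\cS$ by $G$. Conversely, a zero of $\alpha_{H'}|_\cS$ is smooth, and it is a critical point because $\alpha_{H'}$ vanishes along orbits. The linearization of $\alpha_H|_\cS$ at $p$ is the restriction of $A_p$ to $(\fg\cdot p)^\perp$. If it is invertible, the implicit function theorem shows that $H'$ has exactly one critical orbit near that of $p$, and that this orbit is nondegenerate. This proves all of~(i) except density.

\smallskip

\noindent{\it Step~2. Density.} Let $p$ be any critical point of any $H$, and $\Gamma=G_p$. Let $\cS^\Gamma$ be the fixed set of $\Gamma$ in $\cS$, and $B$ a small closed ball around $p$ in $\cS^\Gamma$. Since $\Gamma$ is trivial or $G$ is abelian, every nearby critical point with stabilizer $\Gamma$ can be moved into $B$. Only countably many groups $\Gamma$ occur. By the Lindel\"of property and Baire's theorem, it is enough to show that the Hamiltonians near $H$ with a degenerate critical point in $B$ form a nowhere dense set. This set is closed, so we must perturb a given $H'$ out of it.

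The cokernel of the linearization of $\alpha_H|_{\cS^\Gamma}$ at $p$ consists of the $\Gamma$-invariant $v\in\ker A_p$ orthogonal to $\fg\cdot p$. For such a $v\ne0$, Lemma~\ref{lem:basic}(ii) shows that $d\pi(v)$ is a vector field along $C_p$ which is nowhere tangent to it. Hence $\int dh(v)\,d\theta\ne0$ for some $h\in C_c^\infty(Q_0)$. So a finite-dimensional space of perturbations makes the linearization onto, at $(H,p)$ and nearby. By Sard's theorem we may perturb $H'$ so that the zeros $p_1,\dots,p_r$ of $\alpha_{H'}|_{\cS^\Gamma}$ in $B$ are transverse.

Let $f\in C_c^\infty(Q_0)$ equal the squared distance to $\bigcup C_{p_i}$ near this set. For small $t$, the critical points of $H'+tf$ in $B$ are still $p_1,\dots,p_r$. The Hessian at $p_i$ changes by $-t\int\nabla^2f(v,v)\,d\theta$. By Lemma~\ref{lem:basic}(ii), this form is definite on $\ker A_{p_i}/\fg\cdot p_i$. Hence all the $p_i$ are nondegenerate for small $t\ne0$.

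\smallskip

\noindent{\it Step~3. Proof of (ii).} For a fixed interval $I$, asymmetry of $\gamma|_I$ is an open condition on the loop $\gamma$. It is also dense. Indeed, the space $\{a:a\cdot\gamma|_I=0\}$ is cut out by the conditions at finitely many points of $I$. If it contains some $b\notin\fg_0$, a small change of $\gamma$ near another point makes $b\cdot\gamma$ nonzero there, and lowers the dimension of this space. By Baire's theorem, the loops all of whose arcs are asymmetric are dense.

Let $H$ be nondegenerate, $p=(\gamma,\lambda)\in\cP(H)$, and let $\gamma'$ be such a loop close to $\gamma$. Near $C_p$ we can identify $Q$ with $S^1\times W\times U$, where $U\subset\Lambda$ is a slice at $\lambda$. By prescribing its derivatives in $W$ and $U$ along the graph of $(\gamma',\lambda)$, we find a small $h$ supported near $C_p$ for which $(\gamma',\lambda)$ is a critical point of $H+h$. We do this for each critical orbit. By Step~1 there are no other critical orbits.
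\end{proof}

Let $H$ be nondegenerate. Choose $\delta>0$ such that the nonzero eigenvalues of all the $A_p$ have absolute value at least $4\delta$. Let $\cB$ be the separable Hilbert manifold of paths $w$ of class $H^4_{\mathrm{loc}}$ which near $\pm\infty$ have the form $\exp_{p_\pm}v_\pm$, with $p_\pm\in\cP(H)$ and $e^{\delta|s|}v_\pm\in H^4$. Such paths are of class $C^2$. For $j=2,3$, let $\cE^j\to\cB$ be the bundle of pairs $(\eta,k)$ along $w$ with $e^{\delta|s|}(\eta,k)\in H^j$. Then $\cF_H$ is a smooth section of $\cE^3$.

An operator of the form~\eqref{eq:form} whose asymptotic operators are self-adjoint and invertible is Fredholm, by~\cite[Theorem~2.5]{BO} and its proof. Conjugation by the weight makes the asymptotic operators invertible, as in~\cite[Proposition~5.2]{BO}. With elliptic regularity, this shows that $D_w:T_w\cB\to\cE^3_w$ and $D_w^*:\cE^3_w\to\cE^2_w$ are Fredholm. For a trajectory $w$, let $K_w$ be the space of exponentially decaying solutions of $D_w^*\xi=0$.

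\begin{lemma}\label{lem:coker}
Every trajectory $w$ lies in $\cB$. The space $K_w$ is contained in $\cE^3_w$, and it is the annihilator of the image of $D_w$. For $\xi\in K_w$ and all $s$, the vector $\xi(s)$ is orthogonal to $\dot w(s)$ and to $\fg\cdot w(s)$.
\end{lemma}

\begin{proof}
Let $v$ solve $D_wv=0$ or $D^*_wv=0$, with $e^{-\delta|s|}v\in L^2$ and $v(s)\perp\fg\cdot w(s)$. We claim that $v$ and its derivatives are $O(e^{-2\delta|s|})$. We treat $s\to+\infty$, where $w(s)\to p$. In a unitary trivialization the equation is $\dot v+(\pm A_p+B(s))v=0$, with $\|B(s)\|\to0$. The component of $v(s)$ in $\ker A_p$ is $o(\|v(s)\|)$. Let $v_+$ and $v_-$ be the components in the positive and negative spectral subspaces of $\pm A_p$, and put $q=\|v_+\|^2-\|v_-\|^2$. For large $s$,
$$
\dot q\le-4\delta\|v\|^2\le-4\delta|q|.
$$
If $q$ were negative at such an $s$, then $\|v\|^2$ would grow at least like $e^{4\delta s}$, which is excluded. Hence $q\ge0$ and $4\delta\int_s^\infty\|v\|^2\le q(s)=O(e^{-4\delta s})$. Elliptic estimates give the claim. Applying it to $\dot w$ gives $w\in\cB$.

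Elements of $K_w$ annihilate the image of $D_w$, by integration by parts. Conversely, a functional annihilating the image is a smooth solution of $D_w^*\xi=0$ with $e^{-\delta|s|}\xi\in L^2$. Let $v$ be $\dot w$ or $a\cdot w$, and let $\chi:\R\to\R$ have compactly supported derivative. Then $\chi v\in T_w\cB$ and $D_w(\chi v)=\chi'v$. Therefore $\xi(s)\perp v(s)$ for all $s$, and the claim applies to $\xi$.
\end{proof}

The same proof identifies $K_w$ with the cokernel in the $W^{1,p}$ setting of~\cite{BO}, so the two notions of regularity agree. By averaging, $w$ is equivariantly regular if and only if $K_w$ contains no nonzero $G_w$-invariant element. Constant trajectories are regular, as one sees by expanding in eigenvectors of $A_p$.


\section{Conditions of infinite codimension}\label{sec:codim}

We fix a nondegenerate $H$ and an open set $O\subset Q_0\setminus C(H)$. Let $\cH(O)$ be the separable Fr\'echet space of functions on $Q$ which vanish to infinite order outside $O$. Choose a sequence $e_j\in\cH(O)$ with dense span and $\|e_j\|_{C^j}\le1$. For a summable sequence $c=(c_j)$ put $h_c=\sum c_je_j$. Let $\cV$ be a ball around $0$ in the Banach space of summable sequences, so small that $H+h_c$ has the same critical points as $H$ for $c\in\cV$. The Hessians are then also the same. If $w$ is a trajectory of $H+h_c$, the map $\Phi$ is proper over $O$, since it approaches $C(H)$ at both ends.

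\begin{definition}
A point $z\in\Phi^{-1}(O)$ is {\bf clean} if $\Phi(z)$ has a neighbourhood $O'\subset O$ containing a properly embedded disc $\Sigma$, such that $\Phi^{-1}(O')$ is a finite disjoint union of open sets each mapped diffeomorphically onto $\Sigma$. These open sets are the {\bf sheets}. Any two sheets are identified by a {\bf transition map} $\phi$, with $\Phi\circ\phi=\Phi$.
\end{definition}

The purpose of this section is to prove the following statement.

\begin{proposition}\label{prop:thin}
There is a meagre set $\cN\subset\cV$ such that, for $c\in\cV\setminus\cN$, every trajectory $w$ of $H+h_c$ has the following properties.
\begin{enumerate}
\item[(i)] If $G_{\lambda(s)}$ is finite and $\Phi(\{s\}\times I)\subset O$ for a nontrivial interval $I$, then the arc $u(s,\cdot)|_I$ is asymmetric.
\item[(ii)] Every transition map has the form $(s,\theta)\mapsto(s+s_0,\pm\theta+\theta_0)$.
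\item[(iii)] If $\xi\in K_w$ and $d\pi(\xi)\in\mathrm{im}\,d\Phi$ on an open set of clean points, then $d\pi(\xi)=0$ on that set.
\end{enumerate}
\end{proposition}

We need three lemmas. The first is a criterion for a condition to be nongeneric. Let $\cG_h$ be a section of a Banach bundle over a separable Banach manifold $\cX$, depending affinely and continuously on $h\in\cH(O)$. Assume that $(c,\bx)\mapsto\cG_{h_c}(\bx)$ is smooth. At a zero, denote the vertical differentials in $\bx$ and in $h$ by $L$ and $\cG'$. We extend all linear maps to the complexifications.

\begin{lemma}\label{lem:criterion}
Let $\cZ\subset\cV\times\cX$ be a set of zeros of $\cG$. Assume that at each $(c,\bx)\in\cZ$ the operator $L$ is Fredholm, and that there exist:
\begin{enumerate}
\item[(1)] a compact interval or rectangle $T$ and, for each $t\in T$, a real $C^1$-function $f_t$ near $\bx$ which vanishes on $\cZ$ near $(c,\bx)$, such that the differentials $df_t$ define a bounded operator $df:T_\bx\cX\to C^0(T)$;
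\item[(2)] sequences $h_\nu\in\cH(O)\otimes\C$ and $v_\nu\in T_\bx\cX\otimes\C$ such that, as $\nu\to\infty$,
$$
Lv_\nu+\cG'h_\nu=O(\nu^{-2}),\qquad df(v_\nu)=\nu^{-j}\big(Ae^{i\nu\varphi}+o(1)\big).
$$
Here $j\in\{0,1\}$, the function $A\in C^0(T,\C)$ is not identically zero, and $\varphi$ is a smooth real function on $T$ without critical points.
\end{enumerate}
Then the projection of $\cZ$ to $\cV$ is meagre.
\end{lemma}

\begin{proof}
By the Lindel\"of property we may work near one point $(c,\bx)$, in a local trivialization. Let $\Pi$ be a projection onto $\mathrm{im}\,L$ and $R:\mathrm{im}\,L\to T_\bx\cX$ a bounded right inverse of $L$. Consider the continuous linear map
$$
B=-df\circ R\,\Pi\,\cG':\cH(O)\to C^0(T).
$$
We have $Bh_\nu=df(v_\nu)+O(\nu^{-2})$ modulo $df(\ker L)$. If $B$ had finite rank, a sequence of the form $Ae^{i\nu\varphi}+o(1)$ would lie in a finite-dimensional space. This is impossible, because such a sequence converges to $0$ weakly in $L^2(T)$ but not in norm. So $B$ has infinite rank, and by density so does $c'\mapsto Bh_{c'}$. For $d=\dim\ker L+1$ we can therefore choose $t_1,\dots,t_d\in T$ such that $c'\mapsto(Bh_{c'}(t_i))_i$ maps onto $\R^d$.

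Near $(c,\bx)$, the equation $\Pi\cG=0$ defines a manifold modelled on the product of the parameter space with $\ker L$. Its tangent space contains the vectors $(c',-R\Pi\cG'h_{c'})$. Hence $(f_{t_1},\dots,f_{t_d})$ is a submersion on it near $(c,\bx)$. The zero set of this submersion is a $C^1$-manifold which locally contains $\cZ$, and whose projection to $\cV$ is Fredholm of index $-1$. The image of this projection is meagre by the Sard--Smale theorem~\cite{Sm}.
\end{proof}

Let $K\subset Z$ be compact, and let $\varphi$ be a smooth real function near $K$ with $\varphi_\theta\neq0$; subscripts $s,\theta$ denote derivatives. An {\bf oscillation of order \boldmath$r$} is a finite sum
$$
e^{i\nu\varphi}(\nu^ra_0+\nu^{r-1}a_1+\cdots),
$$
where the $a_j$ are smooth sections of a complexified vector bundle, supported in $K$ and independent of $\nu$. We call $a_0$ the leading coefficient. The unit $i$ is that of the complexification, and it commutes with $J$.

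\begin{lemma}\label{lem:WKB}
Let $\cD$ be an operator of the form~\eqref{eq:form} with smooth coefficients. Let $v_\nu$ be an oscillation in $u^*TW\oplus\lambda^*T\Lambda$ whose $W$-component has order $r$ and leading coefficient $a_0$. Then there is an oscillation $\zeta_\nu$ in $u^*TW$, of order $r-1$ and with leading coefficient
$$
-i(\eps\varphi_s+\varphi_\theta J)^{-1}a_0,
$$
such that $\cD(\zeta_\nu,0)-[v_\nu]=O(\nu^{-2})$ in $C^3$.
\end{lemma}

\begin{proof}
The $W$-component of $\cD(e^{i\nu\varphi}b,0)$ is
$$
e^{i\nu\varphi}\big(i\nu(\eps\varphi_s+\varphi_\theta J)b+\eps\nabla_sb+J\nabla_\theta b+S_1b\big).
$$
Since $\eps\varphi_s+\varphi_\theta J$ is invertible, we can solve recursively for the coefficients of $\zeta_\nu$ until the error is an oscillation of order $-5$. The $\Lambda$-components of $\cD(\zeta_\nu,0)$ and $[v_\nu]$ are integrals of oscillations over $\theta$. As $\varphi_\theta\ne0$, repeated integration by parts shows that they and their derivatives decay faster than any power of $\nu$.
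\end{proof}

For a nonzero covector $\sigma=(\sigma_1,\sigma_2)$ on $Z$, put $m(\sigma)=\sigma_1/(\sigma_1^2+\sigma_2^2)$. For a real vector $e\in TW$ we have
\begin{equation}\label{eq:symbol}
\big\langle e,(\eps\varphi_s+\varphi_\theta J)^{-1}e\big\rangle=\eps\,m(d\varphi)\,|e|^2.
\end{equation}

\begin{lemma}\label{lem:clean}
The clean points are open and dense in the set of points of $\Phi^{-1}(O)$ at which $\Phi$ is an immersion. At a clean point, after shrinking $O'$, there is a function $y$ on $O'$ with $y|_\Sigma=0$ and $\grad_xy\ne0$.
\end{lemma}

\begin{proof}
Openness is clear. Let $\Omega$ be a small disc embedded by $\Phi$ in $O$. Choose local coordinates $(q,q')$ on $O$, with $q\in\R^2$, in which $\Phi(\Omega)=\{q'=0\}$. Let $q_1$ be a regular value of $q\circ\Phi$. The fibre $\Phi^{-1}(q_1,0)$ is compact and discrete, hence finite. Each of its points has a neighbourhood which $\Phi$ maps diffeomorphically onto a graph $q'=\mu_j(q)$ over a neighbourhood of $q_1$. By properness, these account for all preimages of points close to $(q_1,0)$. The boundaries of the closed sets $\{\mu_j=0\}$ are nowhere dense. Choose $q_2$ close to $q_1$ and outside these boundaries. Near $q_2$, each $\mu_j$ vanishes either identically or nowhere. Hence the preimage of $(q_2,0)$ in $\Omega$ is clean.

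For the last assertion we need $d\pi(TW)\not\subset T\Sigma$. This is clear if $\dim W\ge4$. If $\dim W=2$, our hypotheses imply that $G_{\lambda(s)}$ is finite. Then $\p_\theta\Phi\notin d\pi(TW)$, so the two planes are different.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:thin}]
We apply Lemma~\ref{lem:criterion} to countably many sets $\cZ$. In Steps~1 and~2 the section is $\cG_h=\cF_{H+h}$, so that $\cG'h=-[\grad h]$.

\smallskip

\noindent{\it Step~1. Proof of (i).} Fix a compact interval $I$ with rational endpoints, and take $\cX=\cB\times\R\times\fg$. Let $\cZ$ consist of the $(c,w,s,b)$ such that $w$ is a trajectory of $H+h_c$, the group $G_{\lambda(s)}$ is finite, $\Phi(\{s\}\times I)\subset O$, $b\notin\fg_0$, and $b\cdot u(s,\cdot)=0$ on $I$.

Fix such a point, an interior point $\theta_1\in I$, and a $1$-form $\kappa$ on $W$. Let $T\subset I$ be a small interval around $\theta_1$, and put $f_t(w',s',b')=\kappa\big(b'\cdot u'(s',t)\big)$. For a variation $(\zeta,0)$ of $w$ alone,
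\begin{equation}\label{eq:df1}
df_t(\zeta,0)=\kappa\big(\nabla_\zeta b_W-\rho(b)\nabla_\theta\zeta\big)(s,t).
\end{equation}

As $G_{\lambda(s)}$ is finite, $\p_\theta$ is not tangent to the $G$-orbit of $(\theta_1,\lambda(s))$ in $S^1\times\Lambda$. So there is an invariant function $\psi$ on $S^1\times\Lambda$ with $\p_\theta\psi\ne0$ near this orbit. We view $\psi$ as a function on $Q$ and put $\varphi=\psi\circ\Phi$. Let $\beta\in C_c^\infty(O)$ be supported near $\Phi(s,\theta_1)$. Then $\varphi_\theta\ne0$ on the compact set $\Phi^{-1}(\mathrm{supp}\,\beta)$. Take $h_\nu=\beta e^{i\nu\psi}$. The $W$-component of $\grad h_\nu$ along $w$ is $e^{i\nu\varphi}\grad_x\beta$. Lemma~\ref{lem:WKB} gives an oscillation $\zeta_\nu$ of order $-1$ with $D_w(\zeta_\nu,0)=[\grad h_\nu]+O(\nu^{-2})$. Its leading coefficient is $-ie$, where $e=(\varphi_s+\varphi_\theta J)^{-1}\grad_x\beta$. By the choice of $\beta$ we can prescribe the real vector $e(s,\theta_1)$ arbitrarily.

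If $\rho(b)\ne0$, then~\eqref{eq:df1} gives condition~(2) with $j=0$ and $A=-\rho(b)\varphi_\theta\,\kappa(e)$. If $\rho(b)=0$, it gives~(2) with $j=1$ and $A=-i\kappa(\nabla_eb_W)$. In the second case $b_W$ is a nonzero Killing field vanishing at $u(s,\theta_1)$, so $\nabla b_W\ne0$ there. In both cases we can choose $e$ and $\kappa$ so that $A(\theta_1)\ne0$.

\smallskip

For the next two steps we make the following preparation at a clean point $z$. Take $y$ as in Lemma~\ref{lem:clean}, and a map $q:O'\to\R^2$ which restricts to a chart on $\Sigma$. Let $\psi$ be a function on $O'$, and $\varphi=\psi\circ\Phi$. For a dense open set of choices of $d\psi|_{T\Sigma}$ at $\Phi(z)$, we have $\varphi_\theta\ne0$ at all the finitely many preimages of $\Phi(z)$. After shrinking $O'$, this holds on all sheets. Let $\beta\in C_c^\infty(O')$ equal $1$ near $\Phi(z)$, and let $T$ be a small rectangle around $z$ on which $\beta\circ\Phi=1$. We take
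$$
h_\nu=\beta\,y\,e^{i\nu\psi}.
$$
Since $y$ vanishes on all sheets, $\grad h_\nu=\beta e^{i\nu\varphi}\grad y$ along $w$. Let $\zeta_\nu$ be the oscillation of order $-1$ given by Lemma~\ref{lem:WKB} for $D_w$ and $\grad h_\nu$. By~\eqref{eq:symbol},
\begin{equation}\label{eq:response}
dy(\zeta_\nu)\ \text{ has order $-1$ and leading coefficient }\ -i\beta\,m(d\varphi)\,|\grad_xy|^2.
\end{equation}
Note that $|\grad_xy|^2$ is an invariant function, so it is the same on all sheets.

\smallskip

\noindent{\it Step~2. Proof of (ii).} Fix two compact rectangles $R,R'\subset Z$ with rational vertices, and take $\cX=\cB$. Let $\cZ$ consist of the zeros $(c,w)$ such that $R$ consists of clean points, $\Phi$ embeds $R$ and $R'$, $\Phi(R)\subset\Phi(\mathrm{int}\,R')$, and the map $\phi=(\Phi|_{R'})^{-1}\circ\Phi|_R$ satisfies $d\phi\ne\mathrm{diag}(1,\pm1)$ everywhere. If (ii) fails for $w$, then $(c,w)$ belongs to one of these sets.

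Fix $(c,w)\in\cZ$ and $z\in\mathrm{int}\,R$. For $t\in T$ and $w'$ near $w$, the implicit function theorem gives a unique $t'$ near $\phi(t)$ with $q\,\Phi_{w'}(t')=q\,\Phi_{w'}(t)$. Put
$$
f_t(w')=y\,\Phi_{w'}(t)-y\,\Phi_{w'}(t').
$$
This vanishes on $\cZ$ near $(c,w)$. Indeed, a point of $R'$ with image $\Phi_{w'}(t)$ must be close to $\phi(t)$, because $\Phi_w$ embeds $R'$, and so it is $t'$. Since $y\circ\Phi_w=0$ on both sheets, we have $df_t(v)=dy(v(t))-dy(v(\phi(t)))$. As $\varphi\circ\phi=\varphi$, formula~\eqref{eq:response} gives condition~(2) with $j=1$ and
$$
A(t)=-i\,|\grad_xy|^2\big(m(d\varphi_t)-m(d\varphi_{\phi(t)})\big).
$$

It remains to choose $\psi$ so that $A(z)\ne0$. Let $M$ be the transpose of $d\phi_z$, so that $d\varphi_z=M\,d\varphi_{\phi(z)}$. If no choice works, the rational functions $m\circ M$ and $m$ are equal. Then $M$ preserves $\{m=1\}\cup\{0\}$, which is the circle through $0$ with centre $(\frac12,0)$. A linear map preserving this circle fixes its centre and is orthogonal. Hence $M=\mathrm{diag}(1,\pm1)$, contrary to the definition of $\cZ$.

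\smallskip

\noindent{\it Step~3. Proof of (iii).} We take for $\cX$ the total space of $\cE^3$, and
$$
\cG_h(w,\xi)=\big(\cF_{H+h}(w),\,D_w^*\xi\big)\in\cE^3_w\oplus\cE^2_w,
$$
where $D_w^*$ is given by~\eqref{eq:adjoint} for the Hamiltonian $H+h$. At a zero, $w$ and $\xi$ are smooth. Writing $v$ for the variation of $w$ and $\hat\xi$ for the covariant variation of $\xi$, we have
$$
L(v,\hat\xi)=\big(D_wv,\ D_w^*\hat\xi+[\cR v]\big),\qquad \cG'h=-\big([\grad h],[\nabla^2h\,\xi]\big),
$$
where $\cR$ is a differential operator of order one. The operator $L$ is triangular with Fredholm diagonal entries, so it is Fredholm.

Fix a compact rectangle $R$ with rational vertices. Let $\cZ$ consist of the zeros $(c,w,\xi)$ such that $R$ consists of clean points and $d\pi(\xi)=d\Phi(Y)$ on $R$, for a nowhere vanishing vector field $Y$. By Lemma~\ref{lem:coker}, any failure of (iii) gives a point of one of these sets. Fix such a point and $z\in\mathrm{int}\,R$. For $t\in T$ and $(w',\xi')$ near $(w,\xi)$, define $Y'\in T_tZ$ by $d(q\circ\Phi_{w'})Y'=dq(\xi'(t))$, and put
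$$
f_t(w',\xi')=dy(\xi'(t))-d(y\circ\Phi_{w'})Y'.
$$
This vanishes on $\cZ$ near the given point. Since $y\circ\Phi_w=0$ near $T$,
\begin{equation}\label{eq:df3}
df_t(v,\hat\xi)=dy(\hat\xi)+\nabla^2y(v,\xi)-Y\big(dy(v)\big).
\end{equation}

We take $v=(\zeta_\nu,0)$, so that $\cR v$ is an oscillation of order $0$. Since $y=0$ on all sheets, $\nabla^2h_\nu\,\xi$ is an oscillation of order $1$, with leading coefficient
$$
i\beta\big(d\psi(\xi)\grad y+dy(\xi)\grad\psi\big).
$$
On $T$ we have $dy(\xi)=0$ and $d\psi(\xi)=d\varphi(Y)$, so this coefficient is $i\,d\varphi(Y)\grad y$. Apply Lemma~\ref{lem:WKB} to $D_w^*$ and $\nabla^2h_\nu\,\xi-\cR v$. We obtain an oscillation $\hat\xi_\nu$ of order $0$ such that $L(v,\hat\xi_\nu)+\cG'h_\nu=O(\nu^{-2})$. By~\eqref{eq:symbol} with $\eps=-1$, we have on $T$
$$
dy(\hat\xi_\nu)=-e^{i\nu\varphi}\,d\varphi(Y)\,m(d\varphi)\,|\grad_xy|^2+O(\nu^{-1}).
$$
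On the other hand, differentiating~\eqref{eq:response} gives
$$
Y\big(dy(\zeta_\nu)\big)=+e^{i\nu\varphi}\,d\varphi(Y)\,m(d\varphi)\,|\grad_xy|^2+O(\nu^{-1}).
$$
The middle term in~\eqref{eq:df3} is $O(\nu^{-1})$. Hence condition~(2) holds with $j=0$ and
$$
A=-2\,d\varphi(Y)\,m(d\varphi)\,|\grad_xy|^2.
$$
This is nonzero at $z$ if we choose $\psi$ with $d\varphi(Y)\ne0$ and $\varphi_s\ne0$ there.
\end{proof}


\section{Injective points in the invariant case}\label{sec:inj}

In this section $w$ is a nonconstant trajectory whose stabilizer $\Gamma=G_w$ is finite. The group $\Gamma$ acts on $Z$ through its action on $S^1$, and $\Phi$ is $\Gamma$-invariant. We prove the following counterpart of the results on regular points in~\cite[\S4]{FHS} and~\cite[\S\S4,\,7]{BO}.

\begin{proposition}\label{prop:inj}
Assume that $w$ is a trajectory of $H+h_c$ with $c\in\cV\setminus\cN$. Then the clean points are dense in $\Phi^{-1}(O)$, and $\Phi^{-1}(\Phi(z))=\Gamma z$ for each clean point $z$.
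\end{proposition}

The next lemma does not require any genericity.

\begin{lemma}\label{lem:rank}
Let $I\subset\R$ and $I'\subset S^1$ be open, connected and nonempty. Assume that $\Phi$ is nowhere an immersion on $I\times I'$. Then $I'\ne S^1$, and there is $s\in I$ such that $G_{\lambda(s)}$ is finite and $u(s,\cdot)|_{I'}$ is not asymmetric.
\end{lemma}

\begin{proof}
Suppose first that $G_{\lambda(s)}$ is infinite for all $s\in I$. Then $G=S^1$ fixes these points. Let $e=a\cdot w$ with $\rho(a)=1$. Over $I$ the $\Lambda$-component of $e$ is zero. We have $d\pi(e)=-\p_\theta\Phi$ and $d\pi(\dot w)=\p_s\Phi$, so $e$ and $\dot w$ are pointwise linearly dependent on $I\times I'$. Since $\Gamma$ is finite, $e\not\equiv0$. By (U1) there is an open subset of $I\times I'$ on which $e\ne0$, and there $\dot w=re$ for a smooth real function $r$. Applying $D_w$ and taking the $W$-component gives $(\p_sr+\p_\theta r\,J)e^W=0$. So $r$ is locally constant. By (U1), $\dot w$ is a constant multiple of $e$ on all of $Z$. This contradicts Lemma~\ref{lem:basic}(i).

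After shrinking $I$ we may therefore assume that $G_{\lambda(s)}$ is finite for all $s\in I$. Then $\p_\theta\Phi\ne0$, and $\p_s\Phi$ is a multiple of it on $I\times I'$. By~\eqref{eq:dpi} we have $\dot w=a\cdot w$ there. The element $a$ is determined by $\dot\lambda=a_\Lambda(\lambda)$, so it is a smooth function of $s$ alone. On $I\times S^1$ write
$$
\dot w-a(s)\cdot w=(\zeta,0).
$$
The section $\zeta$ vanishes on $I\times I'$. By Lemma~\ref{lem:basic}(i) it vanishes on no circle, so $I'\ne S^1$. Since $D_w(\zeta,0)=-\dot a\cdot w$, we have
$$
\nabla_s\zeta+J\nabla_\theta\zeta+S_1\zeta=-\dot a\cdot u,
$$
and hence $\dot a\cdot u=0$ on $I\times I'$. If all the arcs $u(s,\cdot)|_{I'}$ were asymmetric, $\dot a$ would take values in $\fg_0$. The right hand side would then vanish on $I\times S^1$, and (U2) would give $\zeta\equiv0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inj}]
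By Lemma~\ref{lem:rank} and Proposition~\ref{prop:thin}(i), $\Phi$ is an immersion on a dense open subset of $\Phi^{-1}(O)$. The first assertion follows from Lemma~\ref{lem:clean}.

Let $\phi$ be a transition map, restricted to a rectangle $I\times I'$ around a clean point. By Proposition~\ref{prop:thin}(ii), $\phi(s,\theta)=(s+s_0,\pm\theta+\theta_0)$. Since $G$ acts freely on $P$, there is a smooth map $\tau:I\times I'\to G$ with
$$
\tau(s,\theta)\cdot\big(\theta,u(s,\theta),\lambda(s)\big)=\big(\pm\theta+\theta_0,\ u(\phi(s,\theta)),\ \lambda(s+s_0)\big).
$$
We must show that $s_0=0$ and that $\tau$ takes values in $\Gamma$.

\smallskip

\noindent{\it Case~(I).} The $\Lambda$-component shows that $\tau$ depends only on $s$. Put $b=\tau^{-1}\dot\tau$, and write $\tau(s)^{-1}\cdot w(s+s_0)=(u'(s),\lambda(s))$ for $s\in I$. By equivariance of the equation,
$$
\p_su'+J_{\lambda(s)}\big(\p_\theta u'-X_H(\theta,u',\lambda(s))\big)=-b\cdot u'\qquad\text{on } I\times S^1,
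$$
where $H$ stands for $H+h_c$. On $I\times I'$ we have $u'=u$, hence $b\cdot u=0$. By Proposition~\ref{prop:thin}(i), $b$ takes values in $\fg_0$. So the right hand side vanishes on $I\times S^1$, and $u'=u$ on this strip by (U2). Thus $w(s+s_0)=\tau(s)\cdot w(s)$, and we conclude by Lemma~\ref{lem:basic}(i).

\smallskip

\noindent{\it Case~(II), with the sign $+$.} The $S^1$-component shows that $\tau=\theta_0$ is constant. The solutions $w(\cdot+s_0)$ and $\tau\cdot w$ agree on an open set. We conclude by (U1) and Lemma~\ref{lem:basic}(i).

\smallskip

\noindent{\it Case~(II), with the sign $-$.} Now $\tau=\theta_0-2\theta$. Hence $G=S^1$, and $\lambda(s)$ is a fixed point for $s\in I$. Identify $Q$ with $\{0\}\times W\times\Lambda$, so that $\Phi=(\tilde u,\tilde\lambda)=((-\theta)\cdot u,(-\theta)\cdot\lambda)$. Over $I$ we have $\p_\theta\tilde\lambda=0$. By invariance, equation~\eqref{eq:F1} takes the form
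$$
\p_s\tilde u+\tilde J(\Phi)\,\p_\theta\tilde u=V(\Phi),
$$
where $\tilde J$ and $V$ do not depend explicitly on $(s,\theta)$. Since $\Phi\circ\phi=\Phi$, passing from $z$ to $\phi(z)$ changes the sign of $\p_\theta\tilde u$ and leaves the other terms unchanged. Therefore $\p_\theta\tilde u=0$. So $\p_\theta\Phi=0$, which is impossible at a clean point.
\end{proof}


\section{Transversality in the invariant case}\label{sec:transv}

We keep the notation of~\S\ref{sec:codim}. Theorems~A and~B are consequences of the following statement.

\begin{theorem}\label{thm:main}
For $c$ outside a meagre subset of $\cV$, a trajectory $w$ of $H+h_c$ is equivariantly regular provided that:
\begin{itemize}
\item in case~(I), the closure of $\Phi^{-1}(O)$ contains a circle $\{s\}\times S^1$;
\item in case~(II), $\Phi^{-1}(O)$ is nonempty.
\end{itemize}
\end{theorem}

\begin{proof}
Only countably many groups $\Gamma$ occur as stabilizers. For each of them, let $\cB^\Gamma$ be the manifold of $\Gamma$-invariant paths. For $\Gamma=S^1$, this is a space of paths in the fixed set of $\Gamma$ in $\cL$, which is a copy of $W\times\Lambda^{S^1}$. The map $(c,w)\mapsto\cF_{H+h_c}(w)$ restricts to a section of the invariant part of $\cE^3$ over $\cV\times\cB^\Gamma$. Let $\cM^\Gamma$ be the set of its zeros at which the vertical differential is onto. This is a separable Banach manifold, and its projection to $\cV$ is smooth and Fredholm. By the Sard--Smale theorem, the critical values of all these projections form a meagre set. Let $c$ lie outside this set and outside $\cN$.

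Let $w$ be as in the statement, and $\Gamma=G_w$. Note that $w$ is nonconstant, because $\Phi$ meets $O$. It is enough to prove that $(c,w)\in\cM^\Gamma$, since the regularity of the value $c$ then means that $D_w$ is onto on invariant sections. The image of the vertical differential contains that of $D_w$, so it is closed. By Lemma~\ref{lem:coker} we must show that a $\Gamma$-invariant $\xi\in K_w$ vanishes if
\begin{equation}\label{eq:ann}
\int_Zdh(\xi)\,ds\,d\theta=0\qquad\text{for all }h\in\cH(O).
\end{equation}

\smallskip

\noindent{\it Case~1. $\Gamma$ is finite.} Consider a clean point. By Proposition~\ref{prop:inj}, the sheets are the $\Gamma$-translates of one sheet $\Omega$. Take $h=\beta y$, where $\beta\in C_c^\infty(O')$ and $y$ is any function vanishing on $\Sigma$. Since $\xi$ is invariant,~\eqref{eq:ann} becomes $\int_\Omega\beta\,dy(\xi)=0$. As $\beta$ and $y$ are arbitrary, $d\pi(\xi)$ is tangent to $\Sigma$. By Proposition~\ref{prop:thin}(iii), $d\pi(\xi)=0$ at all clean points. By density, this holds on the closure of $\Phi^{-1}(O)$.

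In case~(II) it follows that $\xi$ vanishes on an open set, so $\xi\equiv0$ by (U1). In case~(I), equation~\eqref{eq:dpi} gives $\xi=a\cdot w$ at each point of a circle $\{s\}\times S^1$. The element $a$ is determined by the $\Lambda$-component of $\xi(s)$, so it does not depend on $\theta$. Thus $\xi(s)\in\fg\cdot w(s)$. Lemma~\ref{lem:coker} gives $\xi(s)=0$, and $\xi\equiv0$ by (U1).

\smallskip

\noindent{\it Case~2. $\Gamma=G=S^1$.} Now $\Phi$ and $d\pi(\xi)$ depend only on $s$. By Lemma~\ref{lem:basic}(i), $\Phi$ is an injective immersed path, and it is proper over $O$. Take $h=\beta y$ as before, with $y$ vanishing on a small arc of this path in $O$. We find that $d\pi(\xi)$ is tangent to the arc. Since $d\pi$ is injective on $TW\oplus T\Lambda$, the vector $\xi(s)$ is a multiple of $\dot w(s)$ for some $s$. Lemma~\ref{lem:coker} gives $\xi(s)=0$, and again $\xi\equiv0$.
\end{proof}

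To pass from density to genericity we use the compactness argument of Taubes, as in~\cite[\S5]{FHS}.

\begin{lemma}\label{lem:Gdelta}
Let $U\subset Q$ be open. The nondegenerate Hamiltonians having a trajectory which meets $U$ and is not equivariantly regular form a countable union of closed subsets of the set of nondegenerate Hamiltonians. The same holds for invariant triples $(H,J,g)$, with the $C^\infty_{\mathrm{loc}}$-topology.
\end{lemma}

\begin{proof}
Choose exhaustions of $W$ and $U$ by compact sets $W_j$ and $U_j$. For a stabilizer $\Gamma$ and an integer $j\geq1$, consider the data for which there exist a $\Gamma$-invariant trajectory $w$ and a $\Gamma$-invariant solution of $D_w^*\xi=0$ such that
\begin{gather*}
u(Z)\subset W_j,\qquad \Phi([-j,j]\times S^1)\cap U_j\ne\emptyset,\qquad |\dot w|+|\xi|\le je^{-|s|/j},\\
\|\xi(0)\|\ge1/j,\qquad d_{C^0}(\tau\cdot w(0),w(0))\ge d(\tau,\Gamma)/j\quad\text{for all }\tau\in G.
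\end{gather*}
The last condition forces $G_w=\Gamma$. It holds for some $j$ whenever $G_w=\Gamma$, because the orbit map of $w(0)$ is then an embedding of $G/\Gamma$. By Lemma~\ref{lem:coker}, the union of these sets is the set in the statement. Along a convergent sequence of data in one of them, the bound on $\dot w$ bounds all first derivatives of $w$. Elliptic estimates then bound all derivatives of $w$ and $\xi$. A subsequence converges in $C^\infty_{\mathrm{loc}}$, and the limit satisfies the same conditions. It is a trajectory because $\dot w$ decays exponentially. Hence each set is closed.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Here all stabilizers are trivial. By Proposition~\ref{prop:nondeg}(i) and Lemma~\ref{lem:Gdelta}, it is enough to prove density. Let $H$ be as in Proposition~\ref{prop:nondeg}(ii), and take $O=Q_0\setminus C(H)$. Let $w$ be a nonconstant trajectory of $H+h_c$, for any $c\in\cV$.

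We claim that $\Phi^{-1}(C(H))$ has empty interior. Otherwise $\Phi$ maps a rectangle $I\times I'$ into some $C_p$, and is nowhere an immersion there. For $s\in I$, the arc $u(s,\cdot)|_{I'}$ is then an arc of the critical point $\tau\cdot p$, where $\tau$ is determined by $\lambda(s)$. All these arcs are asymmetric, which contradicts Lemma~\ref{lem:rank}.

For large $s$ the map $\Phi$ takes values in $Q_0$. Hence the circle $\{s\}\times S^1$ lies in the closure of $\Phi^{-1}(O)$. By Theorem~\ref{thm:main}, there are arbitrarily small $c$ for which all trajectories of $H+h_c$ are regular.
\end{proof}

\begin{proof}[Proof of Theorem~B]
We view $O$ as a subset of $Q_0$. By Proposition~\ref{prop:nondeg}(i), every $h$ in a neighbourhood of $0$ in $\cH(O)$ gives a nondegenerate Hamiltonian with the same critical points as $H$. Theorem~\ref{thm:main}, applied to each $H+h$, shows that the property in~(b) is dense in this neighbourhood. By Lemma~\ref{lem:Gdelta} it is generic.

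Now let $O=Q_0\setminus C(H)$, and let $w$ be nonconstant. If $G_w$ is finite, Lemma~\ref{lem:rank} gives points with $s$ arbitrarily large at which $\Phi$ is an immersion. A neighbourhood of such a point maps into $Q_0$, but not into the finite union of circles and points $C(H)$. If $G_w=S^1$, then $\Phi$ is an injective path converging to an isolated point of $C(H)$. In both cases $\Phi$ meets $O$, and~(b) is proved. Part~(a) follows from~(b), Proposition~\ref{prop:nondeg}(i) and Lemma~\ref{lem:Gdelta}.
\end{proof}

\begin{remark}
If $S^1$ acts freely on $\Lambda$, as in~\cite{BO}, the last assertion of Theorem~B(b) also holds when $O$ is the complement in $Q_0$ of a small closed neighbourhood of $C(H)$. Indeed, a trajectory which stays in that neighbourhood consists of loops $C^0$-close to a single critical orbit. There the action has a single-valued primitive which is constant on the orbit. So the trajectory has zero energy and is constant. Thus one may leave $H$ unchanged near all its critical loops.
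\end{remark}


\section{Failure of transversality for non-free actions}\label{sec:failure}

\begin{proof}[Proof of Theorem~C]
For a free action, density follows from Theorem~A. Suppose that some $\lambda_0\in\Lambda$ is fixed by a cyclic subgroup $\Gamma\subset S^1$ of order at least $2$. Let $d\in\{0,1\}$ be the dimension of the orbit of $\lambda_0$. Let $f$ be an invariant function on $\Lambda$ which, near this orbit, is the squared distance to it for an invariant metric $g$.

Take a Darboux ball in $W_0$ with coordinates $(x+iy,z)\in\C\times\C^{n-1}$, and let $J=i$ on it. For small $\eps>0$ put
$$
K=-\eps^2\cos(x/\eps)+\tfrac12y^2+\tfrac12\chi(x)|z|^2,\qquad \chi(x)=2\pi-\pi\cos(x/\eps).
$$
Choose $H\in\cH$ equal to $K+f$ over a smaller ball containing the segment $\{0\le x\le\pi\eps,\ y=z=0\}$. There is a $\Gamma$-invariant trajectory $w(s)=((x(s),0,0),\lambda_0)$, where $\dot x=\eps\sin(x/\eps)$ and $x$ increases from $0$ to $\pi\eps$. The operator $D_w$ is the direct sum of the following three operators.
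\begin{itemize}
\item On $\C$ it is $\p_s+i\p_\theta-\mathrm{diag}(\cos(x/\eps),1)$. On functions with zero mean in $\theta$ this is invertible, since the zero order term has norm less than $2\pi$. On functions independent of $\theta$ it is onto, with kernel spanned by $\dot x$.
\item On $T_{\lambda_0}\Lambda$ it is $\p_s-\mathrm{Hess}f$. This is onto, and its kernel is the tangent space to the orbit.
\item On $\C^{n-1}$ it is $\p_s-(2\pi k+\chi(x(s)))$ on the Fourier mode $e^{2\pi ik\theta}$. For $k\ne-1$ the coefficient has constant sign and absolute value at least $\pi$, so the operator is invertible. For $k=-1$ the coefficient goes from $-\pi$ to $\pi$, so the operator is injective with cokernel $\C^{n-1}$.
\end{itemize}
The same formulas show that both limits of $w$ are nondegenerate. The index of $D_w$ is $1+d-(2n-2)$. The mode $k=-1$ contains no nonzero $\Gamma$-invariant element. Hence the $\Gamma$-invariant part of $D_w$ is onto, with kernel of dimension $1+d$.

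Now perturb $(H,J,g)$ among invariant triples. The two limit orbits persist and are fixed by $\Gamma$, by Step~1 in the proof of Proposition~\ref{prop:nondeg}. The implicit function theorem in the space of $\Gamma$-invariant paths gives a trajectory $w'$ close to $w$, with $\dim\ker D_{w'}\ge1+d$. The index is unchanged, so
$$
\dim\mathrm{coker}\,D_{w'}\ge2n-2>0.
$$
Thus every invariant triple near $(H,J,g)$ has a trajectory which is not regular.
\end{proof}


\end{document}
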